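\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,mathrsfs}
\newtheorem*{lemma}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newcommand{\kk}{\mathbf k}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{The Undecidability of the Nilfibre}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}

Let $\mathfrak a$ be an algebraic Lie algebra and $Y(\mathfrak a)$ the algebra of invariant polynomial functions on $\mathfrak a^*$. The theory of adapted pairs rests on three objects: the restriction of $Y(\mathfrak a)$ to a linear subvariety, the nilfibre, and the set of weights of the semi-invariants. It is shown that none of the three can be determined by an algorithm, already for solvable Lie algebras defined over $\mathbb Q$.

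More precisely, let $\mathscr E$ be any recursively enumerable set of natural numbers. We construct a linear pencil $\mathfrak n_t$ of nilpotent Lie algebras and two fixed linear forms which are separated by $Y(\mathfrak n_t)$ exactly when $t\in\mathscr E$. Similar pencils of solvable Lie algebras are constructed for the nilfibre and for the weights.

Consequently the finite separating sets of invariants, which exist for every group, cannot be computed for linear actions of unipotent groups, and their degrees admit no computable bound. For solvable Lie superalgebras with a one-dimensional odd part, both the polynomiality and the finite generation of the invariant algebra are undecidable.

\section{Introduction}

We work over an algebraically closed field $\kk$ of characteristic zero. The set $\mathbb N$ contains $0$.

\subsection{Invariants and semi-invariants}\label{1.1}

Let $\mathfrak a$ be an algebraic Lie algebra. We view its symmetric algebra $S(\mathfrak a)$ as the algebra of polynomial functions on $\mathfrak a^*$ and write $Y(\mathfrak a)$ for the subalgebra of invariants. The \textit{nilfibre} $\mathscr N(\mathfrak a)$ is the set of common zeros of the homogeneous invariants of positive degree.

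Given a character $\lambda$ of $\mathfrak a$, let $S(\mathfrak a)_\lambda$ be the space of semi-invariants of weight $\lambda$. It is a module over $Y(\mathfrak a)=S(\mathfrak a)_0$. The $\lambda$ with $S(\mathfrak a)_\lambda\neq0$ form a semigroup $\Lambda(\mathfrak a)$.

A subset of $Y(\mathfrak a)$ is called \textit{separating} if it distinguishes any two points of $\mathfrak a^*$ which are distinguished by $Y(\mathfrak a)$.

\subsection{Adapted pairs}\label{1.2}

Following Joseph \cite{J}, call $\mathfrak a$ regular if $\Lambda(\mathfrak a)=\{0\}$ and $Y(\mathfrak a)$ is polynomial. An adapted pair $(h,\eta)$ consists of a regular element $\eta\in\mathfrak a^*$ and an element $h\in\mathfrak a$ with $(\ad h)\eta=-\eta$.

For regular $\mathfrak a$, such a pair yields a linear subvariety of $\mathfrak a^*$ on which restriction of $Y(\mathfrak a)$ is an isomorphism, that is a Weierstrass section \cite[Cor. 2.3]{JS}. The element $h$ certifies that $\eta\in\mathscr N(\mathfrak a)$, and in \cite[Sect. 3]{J} adapted pairs are related to the components of the nilfibre. The method of \cite{J} for proving integrality of the eigenvalues of $\ad h$ depends on determining the weights of the semi-invariants of an auxiliary Lie algebra. The polynomiality theorems of \cite{FL,F} also depend on such weights.

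Thus one is led to three questions about a given Lie algebra.

\

(a) What is the image of $Y(\mathfrak a)$ under restriction to a given linear subvariety?

(b) Which linear forms lie in $\mathscr N(\mathfrak a)$?

(c) Which characters lie in $\Lambda(\mathfrak a)$?

\

If $\mathfrak a$ is regular, then $Y(\mathfrak a)$ is generated in degrees at most $\dim\mathfrak a$ \cite[Thm. 1.1]{OV}, so each question is settled by a finite computation. In general $Y(\mathfrak a)$ need not be finitely generated \cite{N,D}, and neither need $\Lambda(\mathfrak a)$ \cite{DDV}. This does not by itself exclude a general method. Indeed $\mathscr N(\mathfrak a)$ is always the zero locus of finitely many invariants, and $Y(\mathfrak a)$ always has a finite separating subset \cite[Thm. 2.3.15]{DK1}. We show that nevertheless no general method exists.

\subsection{The main theorem}\label{1.3}

By a \textit{pencil} we mean a family $\mathfrak a_t:t\in\kk$ of Lie algebra structures on a fixed space $\kk^n$ whose structure constants have the form $c'+tc''$ with $c',c''\in\mathbb Q$. A linear form on $\kk^n$ is called rational if its coordinates lie in $\mathbb Q$.

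\begin{thm} Let $\mathscr E\subset\mathbb N$ be recursively enumerable.

\

(i) There exist a pencil $\mathfrak n_t$ of nilpotent Lie algebras and rational linear forms $\eta$ and $\nu\neq0$ such that the restriction map
$$Y(\mathfrak n_t)\rightarrow\kk[\eta+\kk\nu]$$
is surjective if $t\in\mathscr E$ and has image $\kk$ if $t\notin\mathscr E$.

\

(ii) There exist a pencil $\mathfrak a_t$ of solvable algebraic Lie algebras and a rational linear form $\xi$ such that $\xi\in\mathscr N(\mathfrak a_t)$ if and only if $t\notin\mathscr E$.

\

(iii) There exist a pencil $\mathfrak b_t$ of solvable algebraic Lie algebras, with $Y(\mathfrak b_t)$ polynomial for all $t$, and a rational linear form $\lambda$ which is a character of every $\mathfrak b_t$, with the following property. The $Y(\mathfrak b_t)$ module $S(\mathfrak b_t)_\lambda$ is zero if $t\notin\mathscr E$ and is not finitely generated if $t\in\mathscr E$.
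\end{thm}

\subsection{Consequences}\label{1.4}

In the following statement a Lie algebra or superalgebra is given by rational structure constants, and linear forms are rational.

\begin{cor}

\

(i) No algorithm decides whether two linear forms on a nilpotent Lie algebra $\mathfrak n$ are separated by $Y(\mathfrak n)$.

\

(ii) No algorithm computes a finite separating subset of $Y(\mathfrak n)$ for $\mathfrak n$ nilpotent. No computable function of the structure constants bounds the degrees required. In particular both assertions hold for linear actions of unipotent groups.

\

(iii) No algorithm decides, for $\mathfrak a$ solvable and algebraic, whether a linear form lies in $\mathscr N(\mathfrak a)$, or whether a character lies in $\Lambda(\mathfrak a)$.

\

(iv) No algorithm decides whether the algebra of symmetric invariants of a solvable Lie superalgebra with one-dimensional odd part is polynomial. The same holds for finite generation.
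\end{cor}

For a reductive group, a vector lies in the null cone exactly when a one-parameter subgroup drives it to zero. Theorem \ref{1.3}(ii) shows that this criterion has no analogue for $\mathscr N(\mathfrak a)$. The set of pairs $(\mathfrak a,\xi)$ with $\xi\in\mathscr N(\mathfrak a)$ is not recursively enumerable, so membership cannot be characterized by any kind of finite witness which can be checked mechanically.

\subsection{Earlier work}\label{1.5}

For reductive groups there are algorithms for generating invariants \cite{De} and for separating invariants \cite{K1}. For the additive group, the procedure of van den Essen \cite{E} terminates when the invariants are finitely generated. For unipotent groups, Derksen and Kemper \cite{DK2} compute a quasi-affine variety whose algebra of functions is the invariant algebra. The existence proof for finite separating sets is not constructive (see \cite{K2}). To our knowledge it was not known whether they can be computed for non-reductive groups. Undecidability was known for the invariants of programs with polynomial assignments \cite{HOPW}, where no algebraic group acts.

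We use the following ingredients due to others. The first is the theorem of Davis, Putnam, Robinson and Matiyasevich, recalled in \ref{3.3}. The second is the device of substituting Euler operators into a Diophantine polynomial, which goes back to Adler \cite{A}; see also \cite{DL}. The third is Roberts' counterexample to Hilbert's fourteenth problem \cite{R}. Examples of Roberts' type were converted into linear actions in \cite{AC,T,Fr}, and Lemma \ref{5.1} is a general construction serving the same purpose.

\subsection{}\label{1.6}

The conditions which define invariants give no evident way to impose an arbitrary differential equation. The main point of this paper is that one weight space of Roberts' algebra carries an operator with eigenvalues $0,1,2,\ldots$, and that the graph of this operator is defined by \textit{linear equations whose coefficients are themselves invariants} (\ref{2.6}, \ref{3.2}). This was suggested by the Fourier transform of Laumon and Rothstein \cite{L,Ro}, which is not used in the proof.

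In Section 3 we encode a Diophantine equation by such linear equations. In Section 4 their solutions become the invariants of commuting triangular derivations. In Section 5 the latter are replaced by a coadjoint action. The proofs are completed in Section 6.

We do not settle whether finite generation or polynomiality of $Y(\mathfrak a)$ is decidable for ordinary Lie algebras; Corollary \ref{1.4}(iv) uses the odd element in an essential way. Nor do we know whether Theorem \ref{1.3}(ii) holds for nilpotent Lie algebras.

\section{An Operator on Roberts' Invariants}

\subsection{}\label{2.1}

Set $A=\kk[x_1,x_2,x_3,y_1,y_2,y_3]$, $B=A[v]$ and $c=(x_1x_2x_3)^2$. Roberts' derivation of $B$ is
$$D=\sum_{i=1}^3x_i^3\frac{\partial}{\partial y_i}+c\frac{\partial}{\partial v}.$$
Set $R=\Ker D$ and let $D_0$ be the restriction of $D$ to $A$.

We use two gradings of $B$. Let $\epsilon_1,\epsilon_2,\epsilon_3$ be the standard basis of $\mathbb Z^3$ and $\rho$ their sum. The \textit{weight} and the \textit{degree} are defined by
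$$\wt x_i=\epsilon_i,\quad \wt y_i=3\epsilon_i-2\rho,\quad\wt v=0,\qquad \deg x_i=0,\quad\deg y_i=\deg v=1.$$
Then $D$ has weight $2\rho$ and degree $-1$. Weight spaces are indicated by a subscript. We set $M=R_{\epsilon_1}$.

Set $\tau_i=y_i/x_i^3$, so that $D\tau_i=1$, and let $\partial_\tau=\sum_i\partial/\partial\tau_i$. The elements of $A$ of weight $\lambda$ and degree $n$ are exactly the $x^\lambda c^ng(\tau_1,\tau_2,\tau_3)$, where $g$ is homogeneous of degree $n$ and
$$\deg_{\tau_i}g\leq d_i:=\lfloor(\lambda_i+2n)/3\rfloor,\quad i=1,2,3.\eqno{(*)}$$
The derivation $D_0$ sends this element to $x^{\lambda+2\rho}c^{n-1}\partial_\tau g$. Notice that the bounds $d_i$ are the same for $(\lambda+2\rho,n-1)$ as for $(\lambda,n)$.

Finally set
$$\Delta=(\tau_2-\tau_1)(\tau_3-\tau_1)(\tau_3-\tau_2),\qquad u=c^3\Delta.$$
By $(*)$, $u$ is an element of $A$ of weight $0$ and degree $3$. Clearly $Du=0$.

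\subsection{}\label{2.2}

\begin{lemma}

\

(i) $D_0A_{\epsilon_1}=A_{\epsilon_1+2\rho}$.

\

(ii) $A_{\epsilon_1}\cap\Ker D_0=x_1\kk[u]$ and $A_0\cap\Ker D_0=\kk[u]$.

\

(iii) $cu^l\notin D_0A_0$, for all $l\in\mathbb N$.
\end{lemma}

\begin{proof} The polynomials $g$ with $\deg_{\tau_i}g\leq d_i$ form the tensor product of the simple $\mathfrak{sl}(2)$ modules of highest weights $d_1,d_2,d_3$, with $\partial_\tau$ acting as the raising operator. Those of degree $n$ form the eigenspace of eigenvalue $w=d_1+d_2+d_3-2n$ for the standard Cartan element. On this eigenspace the raising operator is injective if $w\leq-1$, and it maps onto the next eigenspace if $w\geq-1$.

Take $\lambda=\epsilon_1$. If $3$ does not divide $n$, then $w=-1$. If $n=3l$, then $d_1=d_2=d_3=2l$ and $w=0$. Hence (i).

Take $\lambda=0$. If $3$ does not divide $n$, then $w<0$. If $n=3l$, then again $d_1=d_2=d_3=2l$ and $w=0$.

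For either weight, the kernel is therefore zero unless $n=3l$. In that case it is the space of $\mathfrak{sl}(2)$ invariants in the tensor cube of the simple module of highest weight $2l$. This space is one-dimensional, and so is spanned by $\Delta^l$. Hence (ii).

For $\lambda=0$ and $n=3l+1$ one still has $d_1=d_2=d_3=2l$. Since $\Delta^l$ spans a trivial direct summand, it is not in the image of $\partial_\tau$. Hence (iii).
\end{proof}

\subsection{}\label{2.3}

The existence of the elements $b_m$ below is due to Roberts \cite{R}.

\begin{lemma}

\

(i) For all $m\in\mathbb N$ there exists $b_m\in M$, homogeneous of degree $m$, whose leading term as a polynomial in $v$ is $x_1v^m$. The $b_m$ form a basis of $M$ over $\kk[u]$.

\

(ii) $R_0=\kk[u]$.
\end{lemma}

\begin{proof} An element $F=\sum_{l=0}^ma_lv^l$, with $a_l\in A$, lies in $R$ if and only if
$$D_0a_m=0,\qquad D_0a_l=-(l+1)ca_{l+1},\quad 0\leq l<m.\eqno{(*)}$$
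Starting from $a_m=x_1$, these equations can be solved successively in $A_{\epsilon_1}$ by Lemma \ref{2.2}(i). By Lemma \ref{2.2}(ii) the leading coefficient of any element of $M$ lies in $x_1\kk[u]$. Hence (i).

Suppose $F\in R_0$ is homogeneous and $a_m\neq0$. Then $a_m$ is a scalar multiple of some $u^l$, so $(*)$ and Lemma \ref{2.2}(iii) force $m=0$. Hence (ii).
\end{proof}

We take $b_0=x_1$, $b_1=x_1v-x_2^2x_3^2y_1$ and
\begin{multline*}
b_3=x_1v^3-3x_1c\tau_1v^2+3x_1c^2(\tau_1\tau_2+\tau_1\tau_3-\tau_2\tau_3)v\\
+x_1c^3\big(\tau_1^2(\tau_3-\tau_2)-\tau_1\tau_2\tau_3+2(\tau_2-\tau_1)\tau_3^2\big).
\end{multline*}
The last expression lies in $B$ by \ref{2.1}$(*)$. It satisfies $(*)$ above, because $\partial_\tau$ sends the cubic in the last bracket to $-3(\tau_1\tau_2+\tau_1\tau_3-\tau_2\tau_3)$, and sends $\tau_1\tau_2+\tau_1\tau_3-\tau_2\tau_3$ to $2\tau_1$.

\subsection{}\label{2.4}

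Take $j\in\{2,3\}$. An element $x_1c^n\tau_1^{l_1}\tau_2^{l_2}\tau_3^{l_3}$ of $A$ is a monomial in which $x_j$ has exponent $2n-3l_j$. In the same way one sees that
$$u\equiv c^3\tau_2^2(\tau_1-\tau_3)\bmod x_2,\qquad u\equiv c^3\tau_3^2(\tau_2-\tau_1)\bmod x_3.\eqno{(*)}$$

Set $\partial=\partial/\partial v$. It commutes with $D$ and has weight $0$, so it acts on $M$.

\begin{lemma} For each $F\in M$ there is a unique $\varphi_j(F)\in\kk[u,v]$ such that
$$F\equiv x_1\varphi_j(F)\bmod x_jB.$$
The map $\varphi_j:M\rightarrow\kk[u,v]$ is an isomorphism of $\kk[u]$ modules. It preserves degree and commutes with $\partial$.
\end{lemma}

\begin{proof} We take $j=2$, the other case being symmetric. By \ref{2.3}$(*)$, each coefficient $a$ of $F$ satisfies $D_0a\in x_2A$. We can assume that $a$ is homogeneous, say $a=x_1c^ng$.

If $3$ does not divide $n$, then $a\in x_2A$. If $n=3l$, then $\deg_{\tau_2}g\leq2l$ and
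$$a\equiv x_1c^n\tau_2^{2l}g_0(\tau_1,\tau_3),\qquad D_0a\equiv x_1c^n\tau_2^{2l}\partial_\tau g_0\pmod{x_2},$$
where $g_0$ is the coefficient of $\tau_2^{2l}$ in $g$. Hence $\partial_\tau g_0=0$, and $g_0$ is a scalar multiple of $(\tau_1-\tau_3)^l$. By $(*)$, $a$ is congruent to a scalar multiple of $x_1u^l$. Thus $\varphi_2(F)$ exists.

It is unique because $B/x_2B$ is a domain in which the images of $u,v$ are algebraically independent. By uniqueness $\varphi_2$ is $\kk[u]$-linear, preserves degree and commutes with $\partial$. Finally $\varphi_2(b_m)$ is monic of degree $m$ in $v$, so $\varphi_2$ sends a basis to a basis.
\end{proof}

\subsection{}\label{2.5}

Everything which follows depends on the fact that $\varphi_2\neq\varphi_3$.

\begin{lemma} One has $\varphi_3\varphi_2^{-1}=\sum_{l\geq0}\gamma_lu^l\partial^{3l}$, where $\gamma_l\in\kk$, $\gamma_0=1$ and $\gamma_1=\frac13$.
\end{lemma}

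\begin{proof} A $\kk[u]$-linear endomorphism of $\kk[u,v]$ commuting with $\partial$ is a power series in $\partial$ with coefficients in $\kk[u]$. Since $\varphi_3\varphi_2^{-1}$ preserves degree, it has the form stated.

One has $\varphi_2(b_0)=\varphi_3(b_0)=1$, so $\gamma_0=1$. In the formula for $b_3$ in \ref{2.3}, the coefficients of $v^2$ and of $v$ are divisible by $x_2x_3$. The last bracket has no term in $\tau_2^2$, whilst its term in $\tau_3^2$ is $2(\tau_2-\tau_1)\tau_3^2$. By \ref{2.4}$(*)$ we get $\varphi_2(b_3)=v^3$ and $\varphi_3(b_3)=v^3+2u$. Hence $6\gamma_1=2$.
\end{proof}

\subsection{}\label{2.6}

For $j=2,3$, let $T_j$ be the endomorphism of $M$ which corresponds under $\varphi_j$ to multiplication by $v$. Since $b_1\equiv x_1v\bmod x_j$, we have, for all $F,F'\in M$,
$$F'=T_jF\iff x_1F'-b_1F\in x_jB.\eqno{(*)}$$
Observe that the coefficients $x_1,b_1,x_j$ on the right all belong to $R$.

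\begin{prop} There is a $\kk[u]$-linear endomorphism $\theta$ of $M$ such that
$$T_2[T_2,T_3]=2u\theta.$$
Moreover $M$ has a basis $\{\pi_m\}_{m\in\mathbb N}$ over $\kk[u]$ with $\theta\pi_m=m\pi_m$ and $\varphi_2(\pi_m)\equiv v^m\bmod u$.
\end{prop}

\begin{proof} Identify $M$ with $\kk[u,v]$ through $\varphi_2$, and set $G=\varphi_3\varphi_2^{-1}$. Let a prime denote the derivative of a power series in $\partial$, so that $[G,v]=G'$. Then $T_2=v$ and $T_3=G^{-1}vG=v-H$, where by Lemma \ref{2.5}
$$H=G^{-1}G'\in u\partial^2+\prod_{l\geq2}\kk u^l\partial^{3l-1}.$$
Hence $[T_2,T_3]=[H,v]=H'$, and $T_2[T_2,T_3]=2u\theta$ with
$$\theta\in v\partial+\prod_{l\geq1}\kk u^lv\partial^{3l+1}.$$

The polynomials of degree $m$ have the basis $u^lv^{m-3l}:0\leq3l\leq m$. In this basis $\theta$ is triangular, with the pairwise distinct diagonal entries $m-3l$. So it has an eigenvector $\pi_m\in v^m+\sum_{l\geq1}\kk u^lv^{m-3l}$ of eigenvalue $m$. As $\pi_m$ is monic of degree $m$ in $v$, the $\pi_m$ form a basis over $\kk[u]$.
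\end{proof}

\section{Linear Systems}

\subsection{}\label{3.1}

Fix $r\geq1$ and set $\mathscr B=B^{\otimes r}$. A superscript $(i)$ refers to the $i^{th}$ factor. The common kernel of the $D^{(i)}$ is $\mathscr R=R^{\otimes r}$. Both algebras are graded by weights in $\mathbb Z^{3r}$. Set
$$\mathbf x=\prod_{i=1}^rx_1^{(i)},\qquad\omega=\wt\mathbf x,\qquad\mathscr M=\mathscr R_\omega=M^{\otimes r}.$$

By Lemma \ref{2.3}(ii) one has $\mathscr R_0=\kk[u^{(1)},\ldots,u^{(r)}]$. By Proposition \ref{2.6}, $\mathscr M$ is a free $\mathscr R_0$ module with basis
$$\pi_{\mathbf m}=\pi_{m_1}\otimes\cdots\otimes\pi_{m_r},\qquad\mathbf m=(m_1,\ldots,m_r)\in\mathbb N^r,$$
and $\theta^{(i)}\pi_{\mathbf m}=m_i\pi_{\mathbf m}$.

A \textit{system} consists of finitely many unknowns $f_\alpha$, each with a prescribed weight $\lambda_\alpha$, and finitely many equations
$$\sum_\alpha h_{j\alpha}f_\alpha=0,\qquad h_{j\alpha}\in\mathscr R_{\mu_j-\lambda_\alpha}.$$
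We call $\mu_j$ the weight of the $j^{th}$ equation. A \textit{solution} is a family of elements $f_\alpha\in\mathscr R_{\lambda_\alpha}$ satisfying the equations. The solutions form an $\mathscr R_0$ module. A system is called rational if the polynomials $h_{j\alpha}$ have coefficients in $\mathbb Q$.

\subsection{}\label{3.2}

Call an endomorphism $T$ of $\mathscr M$ \textit{definable} if there is a rational system, having two distinguished unknowns $f,f'$ of weight $\omega$, such that every value of $f$ in $\mathscr M$ extends to exactly one solution, and $f'=Tf$ in this solution.

\begin{lemma} For every $P\in\mathbb Z[m_1,\ldots,m_r]$, the endomorphism $P(\theta^{(1)},\ldots,\theta^{(r)})$ is definable.
\end{lemma}

\begin{proof} The identity is definable. Composites and $\mathbb Q$-linear combinations of definable endomorphisms are definable, as one sees by joining the systems and naming the intermediate values. Furthermore if $u^{(i)}T$ is definable, then so is $T$: add a new unknown $f''$ and the equation $u^{(i)}f''=f'$.

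By Proposition \ref{2.6} it now suffices to define $T_j^{(i)}$, for $j=2,3$. Consider the single equation
$$x_1^{(i)}f'-b_1^{(i)}f-x_j^{(i)}g=0,$$
where the unknown $g$ has weight $\omega+\epsilon_1^{(i)}-\epsilon_j^{(i)}$. Tensoring \ref{2.6}$(*)$ with the remaining factors shows that $x_1^{(i)}f'-b_1^{(i)}f$ is divisible by $x_j^{(i)}$ if and only if $f'=T_j^{(i)}f$. The quotient $g$ is then unique and has the prescribed weight. It lies in $\mathscr R$ because $x_j^{(i)}$ does and $\mathscr B$ is a domain.
\end{proof}

\subsection{}\label{3.3}

From now on we fix a recursively enumerable set $\mathscr E\subset\mathbb N$. The theorem of Davis, Putnam, Robinson and Matiyasevich \cite{M} asserts that there exist $r$ and $P\in\mathbb Z[m_1,\ldots,m_r]$ such that
$$\mathscr E=\{m_1\ |\ \mathbf m\in\mathbb N^r,\ P(\mathbf m)=0\}.$$
Adding a variable, we can assume that $r\geq2$ and that $P$ does not involve $m_r$. For $t\in\kk$ set
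$$\mathscr S_t=\{\mathbf m\in\mathbb N^r\ |\ P(\mathbf m)=0,\ m_1=t\}.$$
Then $\mathscr S_t$ is infinite if $t\in\mathscr E$ and is empty otherwise.

Take systems defining $f'=\theta^{(1)}f$ and $f''=P(\theta^{(1)},\ldots,\theta^{(r)})f$ which have only the unknown $f$ in common. Add the equation $f''=0$ and the equation
$$(x_2^{(1)})^l(f'-tf)=0.\eqno{(*)}$$
Call the resulting system $\Sigma_t$. The factor in $(*)$ has no effect on the solutions. We choose $l$ so large that the weight of $(*)$ differs from that of every other equation, including the one added in \ref{3.4}. Only $(*)$ involves $t$, and all other equations are rational.

By the definition of definability and by \ref{3.1} we obtain the

\begin{lemma} Projection onto the unknown $f$ is an isomorphism of the module of solutions of $\Sigma_t$ onto $\bigoplus_{\mathbf m\in\mathscr S_t}\mathscr R_0\pi_{\mathbf m}$.
\end{lemma}

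\subsection{}\label{3.4}

We also need a variant in which the non-vanishing of $f$ is recorded by an unknown of weight $0$.

Let $\zeta\in\Spec B$ be the point at which $x_1=v=1$ and all other variables vanish. Let $o$ be the point at which $v=1$ and all other variables vanish. We use the same letters for the points $(\zeta,\ldots,\zeta)$ and $(o,\ldots,o)$ of $\Spec\mathscr B$. Note that $u$ vanishes at both $\zeta$ and $o$.

Let $\Sigma_t^+$ be obtained from $\Sigma_t$ by adding unknowns $f_0,g_i,g_i'$ $(1\leq i\leq r)$, of respective weights $0$, $2\omega-\epsilon_1^{(i)}$, $2\omega-\epsilon_2^{(i)}$, and the equation
$$\mathbf xf-\mathbf x^2f_0=\sum_{i=1}^r\Big((b_1^{(i)}-x_1^{(i)})g_i+x_2^{(i)}g_i'\Big).\eqno{(*)}$$

\begin{lemma} The system $\Sigma_t^+$ has a solution with $f_0(o)\neq0$ if and only if $t\in\mathscr E$.
\end{lemma}

\begin{proof} Take a solution. Evaluating $(*)$ at $\zeta$ gives $f(\zeta)=f_0(\zeta)$. Since $f_0$ is a polynomial in the $u^{(i)}$, one has $f_0(\zeta)=f_0(o)$. So $f_0(o)\neq0$ implies $f\neq0$, and then $t\in\mathscr E$ by Lemma \ref{3.3}.

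For the converse write $\varphi_2(\pi_m)=p_m(u,v)$, so that $p_m(0,1)=1$. Choose $Q\in M$ with $p_m(u,v)=p_m(u,1)+(v-1)\varphi_2(Q)$. Then
$$x_1\pi_m-x_1^2p_m(u,1)-(b_1-x_1)Q$$
lies in $R\cap x_2B=x_2R$. Thus $x_1\pi_m$ and $x_1^2p_m(u,1)$ are congruent modulo the ideal of $R$ generated by $b_1-x_1$ and $x_2$.

Now take $\mathbf m\in\mathscr S_t$. Set $f=\pi_{\mathbf m}$, which extends to a solution of $\Sigma_t$, and set $f_0=\prod_ip_{m_i}(u^{(i)},1)$. Multiplying the above congruences shows that $(*)$ holds for some $g_i,g_i'\in\mathscr R$. Since $b_1-x_1$ and $x_2$ are weight vectors, we can replace $g_i,g_i'$ by their components of the prescribed weights. Finally $f_0(o)=1$.
\end{proof}

\section{Triangular Derivations}

\subsection{}\label{4.1}

Given a system as in \ref{3.1}, introduce a variable $s_\alpha$ of weight $-\lambda_\alpha$ for each unknown, and set $C=\mathscr B[s_\alpha]$. Besides its weight grading, $C$ is graded by the total degree in the $s_\alpha$, which we call the $s$-degree.

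Extend the $D^{(i)}$ to $C$ by $D^{(i)}s_\alpha=0$. To the $j^{th}$ equation attach the derivation
$$E_j=\sum_\alpha h_{j\alpha}\frac{\partial}{\partial s_\alpha},$$
which has weight $\mu_j$ and $s$-degree $-1$. Since the $h_{j\alpha}$ lie in $\mathscr R$, the derivations $D^{(i)},E_j$ commute. Let $\mathfrak d$ be their linear span and $C^{\mathfrak d}$ their common kernel. It is a graded subalgebra of $\mathscr R[s_\alpha]$.

\begin{lemma}

\

(i) The elements of $C^{\mathfrak d}$ of weight $0$ and $s$-degree $0$ are those of $\mathscr R_0$.

\

(ii) The elements of $C^{\mathfrak d}$ of weight $0$ and $s$-degree $1$ are the $\sum_\alpha f_\alpha s_\alpha$, where $(f_\alpha)$ is a solution of the system.
\end{lemma}

\begin{proof} (i) is clear. For (ii), an element of $\mathscr R[s_\alpha]$ of weight $0$ and $s$-degree $1$ has the form $\sum f_\alpha s_\alpha$ with $f_\alpha\in\mathscr R_{\lambda_\alpha}$. Its image under $E_j$ is the left hand side of the $j^{th}$ equation.
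\end{proof}

\subsection{}\label{4.2}

We have little control over the invariants of higher $s$-degree. The next result shows that this does not matter.

Apply \ref{4.1} to $\Sigma_t^+$, and write $\mathfrak d_t$ for $\mathfrak d$. Let $s_0$ be the variable attached to $f_0$. For $a\in\kk$, let $q_a\in\Spec C$ be the point above $o$ at which $s_0=a$ and the other $s_\alpha$ vanish.

\begin{prop}

\

(i) If $t\in\mathscr E$, there exists $F\in C^{\mathfrak d_t}$ of $s$-degree $1$ such that $F(q_a)=a$, for all $a\in\kk$.

\

(ii) If $t\notin\mathscr E$, every element of $C^{\mathfrak d_t}$ which is homogeneous of positive $s$-degree vanishes at all the $q_a$.
\end{prop}

\begin{proof} (i) follows from Lemmas \ref{3.4} and \ref{4.1}(ii).

For (ii), suppose that $F\in C^{\mathfrak d_t}$ has $s$-degree $n\geq1$ and that $F(q_a)\neq0$. The only variables which do not vanish at $q_a$ are among the $v^{(i)}$ and $s_0$, and these have weight $0$. So we can replace $F$ by its component of weight $0$. Write
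$$F=F_0s_0^n+\sum_{\alpha\neq0}F_\alpha s_\alpha s_0^{n-1}+\cdots,$$
the remaining terms having lower degree in $s_0$. Then $F_\alpha\in\mathscr R_{\lambda_\alpha}$ for all $\alpha$, and $F_0(o)\neq0$. The coefficient of $s_0^{n-1}$ in $E_jF$ is
$$nh_{j0}F_0+\sum_{\alpha\neq0}h_{j\alpha}F_\alpha,$$
and this must vanish. Thus $f_0=nF_0$ and $f_\alpha=F_\alpha$ $(\alpha\neq0)$ form a solution of $\Sigma_t^+$ with $f_0(o)\neq0$. By Lemma \ref{3.4}, $t\in\mathscr E$.
\end{proof}

\subsection{}\label{4.3}

A derivation of $\kk[z_1,\ldots,z_n]$ is called \textit{triangular} if it sends each $z_l$ into $\kk[z_1,\ldots,z_{l-1}]$. It is called \textit{affine triangular} if it sends each $z_l$ into $\kk+\sum_{l'<l}\kk z_{l'}$.

List the variables of $C$ with the $x$'s first, then the $y$'s and $v$'s, then the $s$'s. All the derivations of \ref{4.1} are then triangular. For both $\Sigma_t$ and $\Sigma_t^+$ we can write
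$$\mathfrak d_t=\mathfrak d'+\kk(E'-tE''),\eqno{(*)}$$
where $E'-tE''$ is attached to \ref{3.3}$(*)$ and $\mathfrak d'$ is spanned by the other generators. The following properties hold.

\

$(H)$ The space $\mathfrak d'+\kk E'+\kk E''$ is finite dimensional and consists of commuting triangular derivations. The subspace $\mathfrak d'$ is graded and $E',E''$ are homogeneous of the same degree. All are defined over $\mathbb Q$. Finally $E',E''$ are linearly independent modulo $\mathfrak d'$.

\

Here the grading is by weight and $s$-degree. The last property results from the choice of $l$ in \ref{3.3}.

\section{Passage to a Coadjoint Action}

In this section $C=\kk[z_1,\ldots,z_n]$ is any polynomial algebra, graded by a free abelian group $\Gamma$ of finite rank in such a way that the $z_l$ are homogeneous.

\subsection{}\label{5.1}

Given an embedding of $C$ in a polynomial algebra $\tilde C=\kk[Z_1,\ldots,Z_N]$, let $\mathfrak w$ be the Lie algebra of those affine triangular derivations of $\tilde C$ which preserve $C$. Let $\mathfrak k$ be the ideal of those which vanish on $C$. The total degree in the $Z_l$ will be called the $Z$-degree.

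\begin{lemma} Fix $d\in\mathbb N$. There exist a $\Gamma$-graded polynomial algebra $\tilde C$, with homogeneous variables $Z_l$, and a graded embedding $C\subset\tilde C$ defined over $\mathbb Q$, with the following properties.

\

(i) Every triangular derivation of $C$ whose coefficients have total degree at most $d$ is the restriction of an element of $\mathfrak w$.

\

(ii) $\tilde C^{\mathfrak k}=C$.

\

(iii) There is an algebra retraction $\varepsilon:\tilde C\rightarrow C$ sending each $Z_l$ to zero or to one of $z_1,\ldots,z_n$.

\

(iv) The components of highest $Z$-degree of $z_1,\ldots,z_n$ are algebraically independent.
\end{lemma}

\begin{proof} We use induction on $n$, the case $n=0$ being trivial. Write $C=C'[z]$ with $z=z_n$. Let $\tilde C'=\kk[Z_1,\ldots,Z_N]$, $\mathfrak w'$ and $\mathfrak k'$ be given by the lemma for $C'$. Choose $p$ such that every element of $C'$ of total degree at most $d$ has $Z$-degree at most $p$.

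For each monomial $Z^a$ of degree at most $p$ introduce a new variable $w_a$, and set $\tilde C=\tilde C'[w_a]$. Embed $C$ in $\tilde C$ by
$$z=\sum_aZ^aw_a.$$
Grade $w_a$ so that $Z^aw_a$ has the $\Gamma$-degree of $z$. Since $z=w_0+\cdots$, the $Z_l$, $z$ and the $w_a:a\neq0$ form a second system of variables for $\tilde C$.

Property (iii) follows on sending $w_0$ to $z$ and the other $w_a$ to zero. Property (iv) holds because the highest component of $z$ involves the new variables.

Order the monomials $Z^a$ lexicographically, comparing first the exponents of $Z_N$. List the $w_a$ after the $Z_l$, by \textit{decreasing} $a$. Take $\delta\in\mathfrak w'$, and take $h=\sum_bh_bZ^b\in C'$ of $Z$-degree at most $p$. Since $\delta$ is affine triangular, one has $\delta Z^a=\sum_{b<a}c_{ab}Z^b$ with $c_{ab}\in\kk$, and only monomials of degree at most $p$ occur. Extend $\delta$ to $\tilde C$ by
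$$\delta w_b=h_b-\sum_{a>b}c_{ab}w_a.\eqno{(*)}$$
The extension is affine triangular, and
$$\delta z=\sum_{a,b}c_{ab}Z^bw_a+\sum_bZ^b\delta w_b=h.$$
This proves (i).

For each $a\neq0$ choose a factorization $Z^a=Z_lZ^{a'}$ and set
$$K_a=\frac{\partial}{\partial w_a}-Z_l\frac{\partial}{\partial w_{a'}}.$$
This derivation is affine triangular and annihilates $\tilde C'$ and $z$, so it lies in $\mathfrak k$. In the second system of variables it is given by the same formula, with the last term omitted if $a'=0$. By induction on the degree of $Z^a$, an element annihilated by all the $K_a$ is independent of the $w_a:a\neq0$ in this second system. Hence $\tilde C^{\mathfrak k}\subset\tilde C'[z]$.

Finally, $(*)$ with $h=0$ extends each element of $\mathfrak k'$ to an element of $\mathfrak k$. Hence $\tilde C^{\mathfrak k}\subset(\tilde C')^{\mathfrak k'}[z]=C'[z]$. The opposite inclusion is clear, and (ii) follows.
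\end{proof}

\subsection{}\label{5.2}

Let $\mathfrak d_t$ be given by \ref{4.3}$(*)$, and assume that $(H)$ holds for the $\Gamma$-grading. Apply Lemma \ref{5.1} with $d$ large enough for $\mathfrak d'$, $E'$ and $E''$. Then $\mathfrak w$ and $\mathfrak k$ are $\Gamma$-graded and defined over $\mathbb Q$, and so is the restriction map from $\mathfrak w$ to the derivations of $C$.

Let $\mathfrak u_t$ be the inverse image of $\mathfrak d_t$ in $\mathfrak w$. It is a graded subalgebra containing $\mathfrak k$. By (i) and (ii) of Lemma \ref{5.1},
$$\tilde C^{\mathfrak u_t}=C^{\mathfrak d_t}.$$

Let $V\subset\tilde C$ be the span of $1,Z_1,\ldots,Z_N$. We write $e$ for the vector $1\in V$, to distinguish it from the identity of $S(V)$. Then $\mathfrak u_t$ acts faithfully on $V$ by strictly triangular matrices, and $\tilde C=S(V)/(e-1)$. Homogenization gives the

\begin{lemma} For all $p\in\mathbb N$, setting $e=1$ maps $S^p(V)^{\mathfrak u_t}$ isomorphically onto the space of elements of $C^{\mathfrak d_t}$ of $Z$-degree at most $p$. This map preserves the $\Gamma$-grading.
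\end{lemma}

A point $q\in\Spec C$ defines the linear form $\tilde q=q\circ\varepsilon|_V$ on $V$. One has $\tilde q(e)=1$, and $q\mapsto\tilde q$ is an affine map defined over $\mathbb Q$. The value at $\tilde q$ of an element of $S(V)^{\mathfrak u_t}$ is the value at $q$ of its image in $C^{\mathfrak d_t}$.

\subsection{}\label{5.3}

Let $\mathfrak g$ be a subalgebra of $\mathfrak{gl}(V)$. Let $V'$ be the direct sum of $\dim V$ copies of $V$ and one copy of the trivial module. Set $\hat V=V\oplus V'$, and let $h_0$ act by $0$ on $V$ and by $1$ on $V'$. Regarding $V$ and $\hat V$ as commutative Lie algebras, form
$$\mathfrak g\ltimes V\qquad\text{and}\qquad\mathfrak a(\mathfrak g,V):=(\mathfrak g\oplus\kk h_0)\ltimes\hat V.$$
Linear forms on $V$, and characters of $\mathfrak g$, are extended to these Lie algebras by zero on the other summands. For a character $\lambda$ of $\mathfrak g$, let $S(V)_\lambda$ be the space of semi-invariants of weight $\lambda$ in $S(V)$. The following is standard.

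\begin{lemma}

\

(i) Restriction of functions to $V^*$ maps $Y(\mathfrak g\ltimes V)$ onto $S(V)^{\mathfrak g}$.

\

(ii) $S(\mathfrak a(\mathfrak g,V))_\lambda=S(V)_\lambda$, for every character $\lambda$ of $\mathfrak g$.
\end{lemma}

\begin{proof} The subspace $V^*$ is $\mathfrak g$-stable, so the image in (i) lies in $S(V)^{\mathfrak g}$. Conversely $S(V)^{\mathfrak g}\subset Y(\mathfrak g\ltimes V)$, since $V$ is commutative. Hence (i).

Consider the linear form on $V'$ whose components are a basis of $V^*$ followed by $1$. Its stabilizer in $\mathfrak g\oplus\kk h_0$ is zero. So if $\{g_j\}$ and $\{v_l\}$ are bases of $\mathfrak g\oplus\kk h_0$ and of $\hat V$, the matrix $([v_l,g_j])$ has linearly independent columns over the fraction field of $S(\hat V)$.

If $F$ is a semi-invariant of weight $\lambda$, then $\sum_j[v_l,g_j]\,\partial F/\partial g_j=(\ad v_l)F=0$ for all $l$. Hence $F\in S(\hat V)$. Since $(\ad h_0)F=0$, we get $F\in S(V)_\lambda$. The opposite inclusion is clear.
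\end{proof}

\subsection{}\label{5.4}

Return to the notation of \ref{5.2}. Every homomorphism $\Gamma\rightarrow\mathbb Z$ defines a diagonal endomorphism of $V$. Let $\mathfrak h$ be a subspace of $\mathfrak{gl}(V)$ spanned by some integer combinations of these endomorphisms and the identity. It normalizes $\mathfrak u_t$. Set $\mathfrak g_t=\mathfrak h\oplus\mathfrak u_t$.

\begin{lemma} The $\mathfrak u_t\ltimes V$ form a pencil of nilpotent Lie algebras. The $\mathfrak a(\mathfrak g_t,V)$ form a pencil of solvable algebraic Lie algebras.
\end{lemma}

\begin{proof} The elements of $\mathfrak u_t$ are strictly triangular on $V$, and $\mathfrak h$ is the Lie algebra of a torus. This gives nilpotence in the first case, and solvability and algebraicity in the second.

Let $\mathfrak u'$ be the inverse image of $\mathfrak d'$ in $\mathfrak w$. Choose homogeneous rational lifts $\tilde E',\tilde E''$ of $E',E''$, and set $\delta_t=\tilde E'-t\tilde E''$. By $(H)$ one has $\mathfrak u_t=\mathfrak u'\oplus\kk\delta_t$ for all $t$, and $[\mathfrak u',\delta_t]\subset\mathfrak k\subset\mathfrak u'$. Moreover $\delta_t$ is an eigenvector for $\mathfrak h$ whose eigenvalue does not depend on $t$. Now take $\delta_t$ together with fixed rational bases of the other summands. In the resulting basis all the structure constants have the form $c'+tc''$ with $c',c''\in\mathbb Q$.
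\end{proof}

\section{Proof of the Main Theorem}

\subsection{Restriction to a line}\label{6.1}

Let $C$ and $\mathfrak d_t$ be attached to $\Sigma_t^+$. Apply \ref{5.2} with $\Gamma=0$, and set
$$\mathfrak n_t=\mathfrak u_t\ltimes V,\qquad\eta=\tilde q_0,\qquad\nu=\tilde q_1-\tilde q_0.$$
Then $\nu\neq0$ and $\eta+a\nu=\tilde q_a$, for all $a\in\kk$.

By Lemmas \ref{5.3}(i) and \ref{5.2}, the restrictions of the elements of $Y(\mathfrak n_t)$ to the line $\eta+\kk\nu$ are exactly the functions $a\mapsto F(q_a)$, with $F\in C^{\mathfrak d_t}$. If $t\in\mathscr E$, the function $a\mapsto a$ is among them by Proposition \ref{4.2}(i). If $t\notin\mathscr E$, only the component of $F$ of $s$-degree $0$ contributes, by Proposition \ref{4.2}(ii), and it gives a constant. This proves Theorem \ref{1.3}(i).

\subsection{The nilfibre}\label{6.2}

Keep $C$ and $\mathfrak d_t$ as in \ref{6.1}. The invariant $e$ does not vanish at $\tilde q_1$, so we have to eliminate its powers without losing the invariant provided by Proposition \ref{4.2}(i). For this we use one more copy of Roberts' algebra.

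Set $C^\sharp=C\otimes B$ and $\mathfrak d_t^\sharp=\mathfrak d_t\oplus\kk D$, where $D$ acts on the new factor. The algebra of invariants is $C^{\mathfrak d_t}\otimes R$. Define two gradings of $C^\sharp$, for homogeneous $F\in C$ and $G\in B$, by
$$\gamma_1(F\otimes G)=(s\text{-degree of }F)-(\text{first coordinate of }\wt G),\qquad\gamma_2(F\otimes G)=\deg G.$$
Then $(H)$ holds with $\Gamma=\mathbb Z^2$, and we can apply \ref{5.2}.

Let $\kappa$ be the largest $Z$-degree of the seven variables of the new factor, and set $L=4\kappa+1$. Let $\mathfrak h\subset\mathfrak{gl}(V)$ be spanned by the endomorphisms corresponding to $\gamma_1$ and to $\mathrm{Id}-L\gamma_2$. Set $\mathfrak a_t=\mathfrak a(\mathfrak g_t,V)$, and let $\xi$ be the linear form attached to the point $(q_1,\zeta)$ of $\Spec C^\sharp$.

By Lemmas \ref{5.3}(ii) and \ref{5.2}, the homogeneous elements of $Y(\mathfrak a_t)$ of degree $p$ correspond to the elements of $C^{\mathfrak d_t}\otimes R$ which satisfy
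$$\gamma_1=0,\qquad L\gamma_2=p,\qquad Z\text{-degree}\leq p.\eqno{(*)}$$

\

Suppose that $\xi\notin\mathscr N(\mathfrak a_t)$. Then some element satisfying $(*)$ with $p>0$ does not vanish at $(q_1,\zeta)$. Hence there exist $F\in C^{\mathfrak d_t}$, homogeneous for the $s$-degree, and $G\in R$, homogeneous for weight and degree, such that
$$F(q_1)G(\zeta)\neq0,\qquad\gamma_1(F\otimes G)=0,\qquad n:=\deg G>0.$$
Since $G(\zeta)\neq0$, some monomial $x_1^av^n$ occurs in $G$, and so $\wt G=a\epsilon_1$. If $a=0$, then $G$ is a multiple of a positive power of $u$ by Lemma \ref{2.3}(ii), contradicting $G(\zeta)\neq0$. Thus $F$ has $s$-degree $a>0$, and $t\in\mathscr E$ by Proposition \ref{4.2}(ii).

\

Conversely suppose that $t\in\mathscr E$, and take $F$ as in Proposition \ref{4.2}(i). The only monomial in $x_1,v$ of weight $\epsilon_1$ and degree $n$ is $x_1v^n$, so $b_n(\zeta)=1$. Thus $F\otimes b_n$ takes the value $1$ at $(q_1,\zeta)$, and it has $\gamma_1=0$ and $\gamma_2=n$.

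A monomial of $b_n$ which has degree $l$ in the $y_i$ has degree $1+3l$ in the $x_i$ and degree $n-l$ in $v$. So its total degree is at most $4n+1$. Hence the $Z$-degree of $F\otimes b_n$ is at most $4\kappa n+\kappa'$, where $\kappa'$ is independent of $n$. For large $n$ this is at most $Ln$, and then $(*)$ holds with $p=Ln>0$. Hence $\xi\notin\mathscr N(\mathfrak a_t)$. This proves Theorem \ref{1.3}(ii).

\subsection{The weights}\label{6.3}

Now let $C$ and $\mathfrak d_t$ be attached to $\Sigma_t$. Apply \ref{5.2} with $\Gamma=\mathbb Z^{3r}\times\mathbb Z$, the grading being by weight and $s$-degree. The $\Gamma$-degrees of the variables of $C$ generate $\Gamma$, so $\mathfrak h:=\Hom(\Gamma,\kk)$ acts faithfully on $V$. Set $\mathfrak b_t=\mathfrak a(\mathfrak g_t,V)$. Let $\lambda$ be the character of $\mathfrak g_t$ which vanishes on $\mathfrak u_t$ and is given on $\mathfrak h$ by $(0,1)\in\Gamma$.

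By Lemmas \ref{5.3}(ii), \ref{5.2} and \ref{4.1}(i), the component of degree $p$ of $Y(\mathfrak b_t)$ consists of the homogenizations of those elements of $\mathscr R_0=\kk[u^{(1)},\ldots,u^{(r)}]$ which have $Z$-degree at most $p$. The $u^{(i)}$ are non-constant polynomials in disjoint sets of variables. So by Lemma \ref{5.1}(iv) their components of highest $Z$-degree are algebraically independent. It follows that $Y(\mathfrak b_t)$ is the polynomial algebra on $e$ and the homogenizations of the $u^{(i)}$.

Similarly, by Lemmas \ref{4.1}(ii) and \ref{3.3}, setting $e=1$ gives a surjection
$$S(\mathfrak b_t)_\lambda\rightarrow\bigoplus_{\mathbf m\in\mathscr S_t}\mathscr R_0\pi_{\mathbf m}.$$
It is injective on each homogeneous component, and it is compatible with the surjection $Y(\mathfrak b_t)\rightarrow\mathscr R_0$. If $t\notin\mathscr E$, the right hand side is zero, and so $S(\mathfrak b_t)_\lambda=0$. If $t\in\mathscr E$, the right hand side is free of infinite rank, and so $S(\mathfrak b_t)_\lambda$ is not finitely generated. This proves Theorem \ref{1.3}(iii).

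\

\textbf{Remark}. Suppose we do not insist that $\mathscr S_t$ be infinite or empty. The same argument shows that the rank of $S(\mathfrak b_t)_\lambda$ over $Y(\mathfrak b_t)$ equals the number of solutions in $\mathbb N^{r-1}$ of the equation $P(t,m_2,\ldots,m_r)=0$, for all $t\in\mathbb N$.

\subsection{Proof of Corollary \ref{1.4}}\label{6.4}

Take $\mathscr E$ to be recursively enumerable but not recursive. Each of the three pencils is a fixed finite collection of rational numbers, from which the structure constants at any $t\in\mathbb N$ can be computed.

The forms $\eta$ and $\eta+\nu$ are separated by $Y(\mathfrak n_t)$ if and only if $t\in\mathscr E$. Hence (i). Given a finite separating set, one could decide this by evaluation. Given a bound on the degrees required, one could compute a separating set by linear algebra. Hence (ii). Assertion (iii) is immediate from Theorem \ref{1.3}(ii) and (iii).

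For (iv), let $\tilde{\mathfrak b}_t=\mathfrak b_t\oplus\kk\psi$ be the solvable Lie superalgebra with even part $\mathfrak b_t$ in which $\psi$ is odd and
$$[b,\psi]=-\lambda(b)\psi\quad(b\in\mathfrak b_t),\qquad[\psi,\psi]=0.$$
Its symmetric algebra is $S(\mathfrak b_t)\oplus S(\mathfrak b_t)\psi$, with $\psi^2=0$. The $\mathfrak b_t$-invariants form the subalgebra
$$Y(\mathfrak b_t)\oplus S(\mathfrak b_t)_\lambda\psi.\eqno{(*)}$$
By Lemma \ref{5.3}(ii) this lies in $S(V)\oplus S(V)\psi$. Since $\lambda$ vanishes on $V$, it is annihilated by $\ad\psi$. So $(*)$ is the full algebra of invariants of $\tilde{\mathfrak b}_t$.

If $t\notin\mathscr E$, then $(*)$ is the polynomial algebra $Y(\mathfrak b_t)$. If $t\in\mathscr E$, then $S(\mathfrak b_t)_\lambda\psi$ is an ideal of square zero which is not finitely generated, so $(*)$ is not a finitely generated algebra. Hence (iv).

\

\textbf{Remark}. The algebra $S(\mathfrak b_t)[\psi]/(\psi^2)$ is commutative in the ordinary sense. So the same example shows that Hilbert's fourteenth problem is undecidable for connected solvable groups acting on finitely generated commutative algebras, if nilpotent elements are allowed.

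\section{Index of Notation}

Each symbol is listed against the subsection in which it is introduced.

\

1.1 $S(\mathfrak a),Y(\mathfrak a),\mathscr N(\mathfrak a),S(\mathfrak a)_\lambda,\Lambda(\mathfrak a)$.

2.1 $A,B,c,D,D_0,R,M,\epsilon_i,\rho,\tau_i,\partial_\tau,\Delta,u$.

2.3 $b_m$.

2.4 $\partial,\varphi_j$.

2.6 $T_j,\theta,\pi_m$.

3.1 $\mathscr B,\mathscr R,\mathscr M,\mathbf x,\omega,\pi_{\mathbf m}$.

3.3 $\mathscr E,P,\mathscr S_t,\Sigma_t$.

3.4 $\zeta,o,\Sigma_t^+$.

4.1 $C,s_\alpha,E_j,\mathfrak d$.

4.2 $\mathfrak d_t,q_a$.

4.3 $\mathfrak d',E',E'',(H)$.

5.1 $\tilde C,\mathfrak w,\mathfrak k,\varepsilon$.

5.2 $\mathfrak u_t,V,e,\tilde q$.

5.3 $\mathfrak a(\mathfrak g,V)$.

5.4 $\mathfrak h,\mathfrak g_t$.

\end{document}
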